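\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\M}{\mathbb M}
\newcommand{\BH}{\mathbb B(\mathcal H)}

\begin{document}

\title{Perturbations of similarity length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Sinclair, Smith and White proved that the similarity property passes from a C$^*$-algebra to all C$^*$-algebras sufficiently near to it in the Kadison--Kastler metric. We give a short elementary proof of their theorem, by an induction on the size of the matrices in Pisier's factorisations. The proof needs no structure theory of von Neumann algebras and gives better constants. It also shows that a small perturbation cannot increase the length, and can increase the length constant only slightly.
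\end{abstract}

\maketitle

\section{Introduction}

Kadison and Kastler \cite{KK} measured the distance between two operator algebras by comparing their unit balls, and asked how much structure nearby algebras must have in common. Christensen's work \cite{C.Pert2,C.Near} tied this question to Kadison's similarity problem \cite{Kadison}. A unital C$^*$-algebra has the \emph{similarity property} when each of its bounded unital representations on Hilbert space is similar to a $^*$-representation. This property has two quantitative forms. One is Christensen's distance property $D_k$, whose equivalence with the similarity property rests on a theorem of Kirchberg \cite{Kirchberg}. The other is finiteness of Pisier's length \cite{Pisier}, which requires matrices over the algebra to factor, with uniform bounds, into a fixed number of scalar and diagonal matrices.

The main theorem of Christensen, Sinclair, Smith and White in \cite[Theorem 4.4]{CSSW} says that if $A$ has finite length and $B$ is close enough to $A$, then $B$ has property $D_{\tilde k}$ for an explicit $\tilde k$, and so has finite length too. Their proof first shows that the commutants of $A$ and $B$ are close. This is done by decomposing the weak closures into types. The $\mathrm{II}_1$ part calls for perturbation results on centre valued traces, coupling functions and injective algebras, as well as the solution of the derivation problem for cyclic representations.

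Here we prove that theorem directly from the definition of length. Suppose that the $n\times n$ matrices over $B$ factor with some constant $L$. We move such a factorisation across to $A$, replace it by an efficient one there, and move it back. The error is small, so factoring it with the old constant $L$ costs little. Provided $L$ is not too large, the outcome is a constant close to that of $A$. On the other hand, doubling $n$ at worst doubles the constant. The loss from each doubling can therefore be recovered before the next one, and the constant stays bounded. This gives Theorem \ref{Main}: the length of $B$ is at most that of $A$, with nearly the same length constant. The method of \cite{CSSW} gives no bound on the length constant of $B$. Closeness of commutants now comes at the end, as a corollary.

The closest earlier argument that we know is that of Ricard and Roydor \cite[Theorem C]{RR}. They transfer a bound on the length between unital C$^*$-algebras which are close in the Banach--Mazur cb-distance, and they too approximate a matrix and then factor the error. Their hypothesis controls all matrix sizes at once, whereas ours concerns only $1\times1$ matrices. The induction which bridges this gap is the new step, and is a discrete instance of the familiar continuity method. The device of perturbing a factorisation entry by entry comes from \cite[Proposition 2.10]{CSSW}, where it is credited to Pisier.

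The theorem of \cite{CSSW} was developed further in \cite{CCSSWW} and \cite[Section 4]{PTWW}. More recently, a preprint of OpenAI \cite{OpenAI} gives a positive solution of the similarity problem in general, using free products and Popa's independence theorem in ultrapowers. That result contains the qualitative part of \cite[Theorem 4.4]{CSSW}, with a universal constant in place of bounds determined by $A$. We make no use of it.

Section \ref{Defs} fixes the definitions and recalls how length controls the distance property. Section \ref{Prelim} contains two elementary lemmas on factorisations. The induction is carried out in Section \ref{Stability}, where we also deduce the theorem of \cite{CSSW} with its stated constants. Section \ref{Questions} records a question left open by the method.

\section{Length and the distance property}\label{Defs}

We begin with the metric of \cite{KK} and the length of \cite{Pisier}, in the forms used in \cite{CSSW}. Algebras are not assumed to be unital or separable.

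\begin{definition}
For C$^*$-subalgebras $A$ and $B$ of a C$^*$-algebra $C$, the distance $d(A,B)$ is the Hausdorff distance between their closed unit balls.
\end{definition}

Thus, when $d(A,B)<\gamma$, every contraction in either algebra is within $\gamma$ of a contraction in the other.

\begin{definition}\label{Def.Length}
Let $\ell\in\mathbb N$ and $K\geq1$. A C$^*$-algebra $A$ has \emph{length at most $\ell$ and length constant at most $K$} if, for all $n$, every $x\in\M_n(A)$ can be written as
\begin{equation}\label{Fact}
x=\lambda_0d_1\lambda_1d_2\cdots\lambda_{\ell-1}d_\ell\lambda_\ell
\end{equation}
with $\prod_{i=0}^\ell\|\lambda_i\|\prod_{i=1}^\ell\|d_i\|\leq K\|x\|$. Here, for some $N$ depending on $x$, the matrices $d_1,\dots,d_\ell\in\M_N(A)$ are diagonal, and $\lambda_0\in\M_{n,N}$, $\lambda_1,\dots,\lambda_{\ell-1}\in\M_N$ and $\lambda_\ell\in\M_{N,n}$ are scalar.
\end{definition}

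The condition $K\geq 1$ is automatic unless $A=0$. For $T\in\BH$, let $\ad(T)$ be the map $a\mapsto[T,a]=Ta-aT$. The next definition is due to Christensen \cite{C.Near}.

\begin{definition}\label{Def.Dk}
A C$^*$-algebra $A$ has \emph{property $D_k$} if each non-degenerate $^*$-representation $\pi:A\to\BH$ satisfies
\begin{equation}\label{Dk}
d(T,\pi(A)')\leq k\,\|\ad(T)|_{\pi(A)}\|,\qquad T\in\BH.
\end{equation}
\end{definition}

To pass from length to this property we use Arveson's distance formula (\cite{Arveson}, see \cite[Proposition 2.1]{C.Pert2}). It states that for a von Neumann algebra $P\subseteq\BH$ containing $I_{\mathcal H}$,
\begin{equation}\label{Arv}
d(T,P')=\tfrac12\|\ad(T)|_P\|_{\cb},\qquad T\in\BH.
\end{equation}
The following calculation is standard and appears as \cite[Proposition 2.9]{CSSW}. We prove it here, keeping track of degenerate representations.

\begin{proposition}\label{LengthDk}
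Suppose that $A$ has length at most $\ell$ and length constant at most $K$, and put $k=K\ell/2$. Then $A$ has property $D_k$. Degenerate representations satisfy \eqref{Dk} with $k+\frac12$ in place of $k$.
\end{proposition}

\begin{proof}
Fix a $^*$-representation $\pi$ and an operator $T$, and let $c=\|\ad(T)|_{\pi(A)}\|$. A contraction $x\in\M_n(\pi(A))$ lifts to a contraction in $\M_n(A)$, so it has a factorisation \eqref{Fact} over $\pi(A)$ in which the product of the norms is at most $K$. The amplifications of $T$ commute with scalar matrices, and $\|[T\otimes I_N,d_i]\|\leq c\|d_i\|$ because $d_i$ is diagonal. By the Leibniz rule, $\|[T\otimes I_n,x]\|\leq K\ell c$.

Let $M$ be the weak closure of $\pi(A)$. By Kaplansky's density theorem, $\|\ad(T)|_M\|=c$ and $\|\ad(T)|_M\|_{\cb}\leq K\ell c$. If $\pi$ is non-degenerate, \eqref{Arv} completes the proof. Otherwise, let $p$ be the unit of $M$ and apply \eqref{Arv} to $P=M+\mathbb C(I_{\mathcal H}-p)$, which has commutant $\pi(A)'$. A contraction in $\M_n(P)$ has the form $x+(I_{\mathcal H}-p)\otimes\lambda$ with contractions $x\in\M_n(M)$ and $\lambda\in\M_n$. As $\|[T,p]\|\leq c$, we obtain $\|\ad(T)|_P\|_{\cb}\leq(K\ell+1)c$.
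\end{proof}

\begin{remark}\label{Convention}
Non-degeneracy is not mentioned in the definition of $D_k$ in \cite{CSSW}, but it is implicit in the use of \eqref{Arv} there, and the constants of \cite[Proposition 2.9 and Theorem 4.4]{CSSW} require it. Indeed, $A=\mathbb C$ has $\ell=K=1$. For $\pi(1)=e_{11}\in\M_2$ and $T=e_{12}$, both $d(T,\pi(A)')$ and $\|\ad(T)|_{\pi(A)}\|$ equal $1$, so \eqref{Dk} fails for every $k<1$. Remark \ref{Degenerate} shows that the inequality for degenerate representations also transfers to nearby algebras whenever it holds.
\end{remark}

\section{Preliminaries on factorisations}\label{Prelim}

Fix $\ell\in\mathbb N$. For a C$^*$-algebra $B$, let $F_n(B)\subseteq\M_n(B)$ be the set of all products \eqref{Fact} over $B$ in which every factor is a contraction. Call a number $L>0$ \emph{admissible for $\M_n(B)$} if $LF_n(B)$ contains the closed unit ball of $\M_n(B)$. Any larger number is then admissible, and each element of $\M_n(B)$ of norm at most $r$ lies in $LrF_n(B)$. Rescaling the factors shows that $B$ has length at most $\ell$ and length constant at most $L$ exactly when $L$ is admissible for every $\M_n(B)$.

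Part (i) of our first lemma is the usual triangle inequality for factorisation norms (see \cite{BP,Pisier}).

\begin{lemma}\label{Basic}
Let $B$ be a C$^*$-algebra.
\begin{itemize}
\item[\rm (i)] $sF_n(B)+tF_n(B)\subseteq(s+t)F_n(B)$ for all $s,t>0$.
\item[\rm (ii)] The number $1$ is admissible for $\M_1(B)$.
\item[\rm (iii)] If $L$ is admissible for $\M_n(B)$, then $2L$ is admissible for $\M_{2n}(B)$, and $L$ is admissible for $\M_m(B)$ whenever $m\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x,y\in F_n(B)$, then $x\oplus y\in F_{2n}(B)$, by taking direct sums factor by factor. Also $\alpha x\beta\in F_m(B)$ for scalar contractions $\alpha\in\M_{m,n}$ and $\beta\in\M_{n,m}$, since these can be absorbed into $\lambda_0$ and $\lambda_\ell$.

(i) We have $sx+ty=(s+t)\,\alpha(x\oplus y)\alpha^*$, where $\alpha$ is the scalar contraction $(s+t)^{-1/2}\begin{pmatrix}\sqrt s\,I_n&\sqrt t\,I_n\end{pmatrix}$.

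(ii) Let $b\in B$ be a contraction with polar decomposition $v|b|$ in $B^{**}$. Then $v|b|^{1/\ell}\in B$, since $t^{1/\ell}$ is a uniform limit on $[0,1]$ of polynomials without constant term. So $b=(v|b|^{1/\ell})(|b|^{1/\ell})^{\ell-1}$ is a product of $\ell$ contractions in $B$.

(iii) Split a contraction in $\M_{2n}(B)$ into $n\times n$ blocks:
\begin{equation}
\begin{pmatrix}y_{11}&y_{12}\\y_{21}&y_{22}\end{pmatrix}
=(y_{11}\oplus y_{22})+(y_{12}\oplus y_{21})\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix}.
\end{equation}
Each block is a contraction, so both terms on the right lie in $LF_{2n}(B)$. By (i), their sum lies in $2LF_{2n}(B)$. For the last claim, regard $\M_m(B)$ as a corner of $\M_n(B)$ and compress.
\end{proof}

The second lemma is the only point at which closeness of the algebras enters the induction.

\begin{lemma}\label{Move}
Let $A$ and $B$ be C$^*$-subalgebras of a C$^*$-algebra with $d(A,B)<\gamma$. For every $n$, each element of $F_n(A)$ is within $\ell\gamma$ of an element of $F_n(B)$, and vice versa.
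\end{lemma}

\begin{proof}
Take a product \eqref{Fact} of contractions over $A$. Approximating entry by entry, choose diagonal contractions $e_i\in\M_N(B)$ with $\|d_i-e_i\|\leq\gamma$. Replace the $d_i$ by the $e_i$ one at a time. Each of the $\ell$ replacements moves the product by at most $\gamma$, and the final product lies in $F_n(B)$. The other statement follows by symmetry.
\end{proof}

\section{Stability of length and length constant}\label{Stability}

Throughout this section, $A$ and $B$ are C$^*$-subalgebras of a C$^*$-algebra $C$ with $d(A,B)<\gamma$, and $A$ has length at most $\ell$ and length constant at most $K$. We write $k=K\ell/2$ and $\delta=\ell\gamma$. The first step turns one admissible constant for $\M_n(B)$ into another, in a way which does not depend on $n$.

\begin{lemma}\label{Improve}
If $L$ is admissible for $\M_n(B)$, then so is
\begin{equation}
f(L)=K(1+L\delta)^2+L^2\delta.
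\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\M_n(B)$ be a contraction. As $y\in LF_n(B)$, Lemma \ref{Move} gives $x\in\M_n(A)$ with $\|y-x\|\leq L\delta$. Then $\|x\|\leq1+L\delta$, so the hypothesis on $A$ puts $x$ in $K(1+L\delta)F_n(A)$. A second application of Lemma \ref{Move} gives
\begin{equation}
z\in K(1+L\delta)F_n(B)\quad\text{with}\quad\|x-z\|\leq K(1+L\delta)\delta.
\end{equation}
The error $y-z$ belongs to $\M_n(B)$ and has norm at most $r=L\delta+K(1+L\delta)\delta$, so it lies in $LrF_n(B)$. Since $K(1+L\delta)+Lr=f(L)$, Lemma \ref{Basic} (i) shows that $y=z+(y-z)\in f(L)F_n(B)$.
\end{proof}

We obtain the main result by alternating this lemma with doubling.

\begin{theorem}\label{Main}
If $K\ell\gamma\leq1/25$, then $B$ has length at most $\ell$ and length constant at most $K(1+9K\ell\gamma)$. Consequently $B$ has property $D_{k(1+18k\gamma)}$.
\end{theorem}

\begin{proof}
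Put $s=K\ell\gamma=K\delta$. Since $s\leq1/25$,
\begin{align}
f(4K)&=K(1+24s+16s^2)\leq2K,\label{f4}\\
f(2K)&=K(1+8s+4s^2)\leq K(1+9s).\label{f2}
\end{align}
By Lemma \ref{Basic} (ii), $2K$ is admissible for $\M_1(B)$. Suppose that $2K$ is admissible for $\M_n(B)$. Then $4K$ is admissible for $\M_{2n}(B)$ by Lemma \ref{Basic} (iii), and hence so is $2K$, by Lemma \ref{Improve} and \eqref{f4}. By induction, $2K$ is admissible for $\M_n(B)$ whenever $n$ is a power of $2$, and so for all $n$ by Lemma \ref{Basic} (iii). Lemma \ref{Improve} and \eqref{f2} now show that $K(1+9s)$ is admissible for all $n$. The last assertion is Proposition \ref{LengthDk} applied to $B$, as $s=2k\gamma$.
\end{proof}

Only a comparison of constants is needed to recover the original statement.

\begin{corollary}[{\cite[Theorem 4.4]{CSSW}}]\label{Original}
Put
\begin{align}
\beta&=K\big((1+316800k\gamma+528\gamma)^\ell-1\big),\\
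\eta&=10\gamma+2\beta+13200k\gamma(1+\beta),
\end{align}
and assume that
\begin{equation}\label{Hyp}
24(12\sqrt2k+4k+1)\gamma<1/2200,\qquad 2\eta+2k\gamma<1.
\end{equation}
Then $B$ has property $D_{\tilde k}$ for $\tilde k=k/(1-2\eta-k\gamma)$. Moreover, $B$ has finite length, bounded by each of $\lfloor K\ell\rfloor$ and $\lfloor2\tilde k\rfloor$.
\end{corollary}

\begin{proof}
The first inequality in \eqref{Hyp} implies that $K\ell\gamma=2k\gamma<1/25$, so Theorem \ref{Main} applies. We have $18k\gamma\leq2\eta+k\gamma<1$, and therefore
\begin{equation}
k(1+18k\gamma)\leq\frac{k}{1-18k\gamma}\leq\tilde k.
\end{equation}
Thus $B$ has property $D_{\tilde k}$. Its length is at most the integer $\ell$, and $\ell\leq K\ell=2k\leq2\tilde k$.
\end{proof}

\begin{remark}
For $\ell=3$ and $K=1$, Theorem \ref{Main} allows any $\gamma\leq1/75$, compared with $\gamma<10^{-7}$ in \cite[Remark 4.5]{CSSW}. The theorem also removes the assumption $K=1$ from \cite[Corollary 4.8]{CSSW}. Our proof of the length estimate uses the involution only in Lemma \ref{Basic} (ii), which is trivial when $B$ has a unit of norm one. That estimate is therefore valid for unital non-selfadjoint operator algebras as well.
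\end{remark}

This completes the proof of the theorem of \cite{CSSW}. We next derive from it the closeness of matrix algebras and of commutants. The latter, with a larger constant, is \cite[Theorem 4.2]{CSSW}, the main step of the original proof.

\begin{corollary}\label{Comm}
If $K\ell\gamma\leq1/25$, then $d(\M_n(A),\M_n(B))\leq8k\gamma$ for all $n$. If in addition $C=\BH$, then $d(A',B')\leq12k\gamma$.
\end{corollary}

\begin{proof}
Both algebras have length at most $\ell$ and length constant at most $2K$. By Lemma \ref{Move}, a contraction in either of $\M_n(A)$ and $\M_n(B)$ is within $2K\ell\gamma=4k\gamma$ of the other. If $C=\BH$ and $S\in A'$, then $\|\ad(S)|_B\|\leq2\gamma\|S\|$. Since $k\geq\frac12$, Proposition \ref{LengthDk} gives
\begin{equation}\label{OneSided}
d(S,B')\leq(2k+\tfrac12)\,2\gamma\|S\|\leq6k\gamma\|S\|,
\end{equation}
and the same holds with $A$ and $B$ exchanged. Rescaling the approximants into the unit ball at most doubles these errors.
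\end{proof}

\begin{remark}\label{Degenerate}
Let $K\ell\gamma\leq1/25$. By Theorem \ref{Main} and Proposition \ref{LengthDk}, degenerate representations of $B$ satisfy \eqref{Dk} with constant $k(1+18k\gamma)+\frac12$. If $A$ satisfies \eqref{Dk} with constant $k$ in all representations, degenerate or not, then $B$ does so with constant $k/(1-14k\gamma)$, which is at most $\tilde k$ under \eqref{Hyp}.

To see this, we argue as in \cite[Lemma 4.3]{CSSW}. Every representation of $B$ is a direct summand of the restriction of a representation of $C$ (see \cite[II.6.4.11]{Blackadar}), and \eqref{Dk} passes to direct summands by compression. Applying a representation increases neither $d(A,B)$ nor the bounds $\ell$ and $K$, because contractions lift. So we may assume that $C=\BH$ and consider the identity representation. Given $T\in\BH$, subtract a nearest element of $B'$ to arrange that $\|T\|=d(T,B')$. Let $S$ be a nearest element of $A'$ to $T$, so that $\|S\|\leq2\|T\|$. Then \eqref{OneSided} gives
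\begin{equation}
\|T\|\leq\|T-S\|+d(S,B')\leq k\big(\|\ad(T)|_B\|+2\gamma\|T\|\big)+12k\gamma\|T\|,
\end{equation}
which rearranges to the claim.
\end{remark}

\section{Questions}\label{Questions}

Theorem \ref{Main} does not exclude a drop in length. To exchange the roles of $A$ and $B$ at a shorter length, we would need a bound on the constant of $B$ at that length, and the argument does not supply one.

\begin{question}
Let $A$ be a C$^*$-algebra of finite length. Must every C$^*$-algebra sufficiently close to $A$ have exactly the same length as $A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arveson}
W.~Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{Blackadar}
B.~Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci., vol.~122, Springer, Berlin, 2006.

\bibitem{BP}
D.~P. Blecher and V.~I. Paulsen, \emph{Explicit construction of universal operator algebras and applications to polynomial factorization}, Proc. Amer. Math. Soc. \textbf{112} (1991), 839--850.

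\bibitem{CCSSWW}
J.~Cameron, E.~Christensen, A.~M. Sinclair, R.~R. Smith, S.~White and A.~D. Wiggins, \emph{A remark on the similarity and perturbation problems}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013); arXiv:1206.5405.

\bibitem{C.Pert2}
E.~Christensen, \emph{Perturbations of operator algebras II}, Indiana Univ. Math. J. \textbf{26} (1977), 891--904.

\bibitem{C.Near}
E.~Christensen, \emph{Near inclusions of C$^*$-algebras}, Acta Math. \textbf{144} (1980), 249--265.

\bibitem{CSSW}
E.~Christensen, A.~M. Sinclair, R.~R. Smith and S.~White, \emph{Perturbations of C$^*$-algebraic invariants}, Geom. Funct. Anal. \textbf{20} (2010), 368--397; arXiv:0910.1368.

\bibitem{Kadison}
R.~V. Kadison, \emph{On the orthogonalization of operator representations}, Amer. J. Math. \textbf{77} (1955), 600--620.

\bibitem{KK}
R.~V. Kadison and D.~Kastler, \emph{Perturbations of von Neumann algebras. I. Stability of type}, Amer. J. Math. \textbf{94} (1972), 38--54.

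\bibitem{Kirchberg}
E.~Kirchberg, \emph{The derivation problem and the similarity problem are equivalent}, J. Operator Theory \textbf{36} (1996), 59--62.

\bibitem{OpenAI}
OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PTWW}
F.~Perera, A.~Toms, S.~White and W.~Winter, \emph{The Cuntz semigroup and stability of close C$^*$-algebras}, Anal. PDE \textbf{7} (2014); arXiv:1210.4533.

\bibitem{Pisier}
G.~Pisier, \emph{The similarity degree of an operator algebra}, St. Petersburg Math. J. \textbf{10} (1999), 103--146.

\bibitem{RR}
\'E.~Ricard and J.~Roydor, \emph{A noncommutative Amir--Cambern theorem for von Neumann algebras and nuclear C$^*$-algebras}, J. Funct. Anal. \textbf{267} (2014); arXiv:1108.1970.

\end{thebibliography}

\end{document}
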